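# Complete Equational Theories of Bounded Arity for Quantum Circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly what rules on three qubits can prove about ancilla-free quantum circuits. Two circuits can be rewritten into each other if and only if they represent the same unitary and agree on one number, a product of determinants of their gates. Three-qubit rules are therefore complete for the gates $H$, CNot and $R_Z$, which are universal up to a global phase. The result holds for qudits, characterises all complete theories, and comes with derivations of length $m\,2^{O(n)}$ for $m$ gates on $n$ wires. The same method shows that Clifford+CS circuits on any number of qubits have a *finite* complete equational theory. The proofs reduce the control of an equation to the splitting of a central extension.

## I. Introduction

Quantum circuits are the common language of quantum compilers, and much of what a compiler does is local: it finds a few gates on a few wires and replaces them by equivalent ones. A set of such rules is an *equational theory*. It is *complete* if it connects any two circuits that represent the same unitary. The *arity* of a rule is its number of wires.

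The first complete theory for arbitrary circuits is due to Clément, Heurtel, Mansfield, Perdrix and Valiron [1]. It has rules of every arity. Building on [2], Clément, Delorme and Perdrix [3] made it minimal. They also proved, with a determinant-like invariant, that no theory of bounded arity is complete for these circuits. Their argument exhibits equations that bounded rules miss, but does not say which equations such rules prove.

Bounded arity has been obtained by enlarging the language, either with ancillas [2], [3] or with control as a constructor [4], [5]. For a finite universal gate set without these additions, Clément [6] gave a complete theory for real Clifford+CH, which again has a rule of every arity $n\ge5$. For Clifford+CS, a complete theory is known on at most three qubits [7]. A recent overview is given in [8].

In this paper we keep the plain ancilla-free language and prove the following.

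1. The obstruction of [3] is the only one. For every $k\ge3$, rules of arity $k$ prove a true equation if and only if its sides have the same *local determinant* (Theorem 16). This holds in every qudit dimension and characterises the complete theories (Corollary 17).
2. Arity three is complete for circuits over $H$, CNot and $R_Z(\theta)$, and arity two is not (Corollary 18, Proposition 19).
3. Derivations need at most $m\,2^{O(n)}$ steps and $m+2^{O(n)}$ gates (Theorem 20). Bounds of both kinds were asked for in [1].
4. Clifford+CS has a finite complete theory (Theorem 23). To our knowledge, no approximately universal gate set was known to have one without ancillas or a control constructor.

As in [1], we decode two-level matrices along a Gray code into multi-controlled gates. The new step is to prove that local rules already allow any derivable equation between gates of determinant one to be controlled. The controlled equation can only fail by a central element, and we show that the resulting central extension splits.

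Section II introduces local equations and derives the algebra of controlled gates. Section III proves completeness and the bounds. Section IV treats Clifford+CS. Three lemmas on matrix groups are proved in the appendices.

## II. Quantum Circuits

### A. Syntax and semantics

Fix $d\ge2$, with $d=2$ for qubits, and let $[d]=\{0,\dots,d-1\}$. For a finite set $A$ of wires, $U(A)$ and $SU(A)$ are the unitary and special unitary groups of $(\mathbb C^d)^{\otimes A}$. For $A\subseteq B$ we embed $U(A)$ in $U(B)$ by tensoring with the identity. We write $N=\{1,\dots,n\}$ and $[x,y]=xyx^{-1}y^{-1}$.

Subscripts refer to basis vectors instead of wires. Thus $SU_M$ consists of $M\times M$ matrices, and for a set $J$ of basis vectors, $SU_J$ is the subgroup that fixes all the other basis vectors.

**Definition 1.** A *gate* is a pair $(A,u)$ with $|A|\le2$ and $u\in U(A)$. Its *support* is $A$, and it is *special* if $u\in SU(A)$. Gates with empty support are global phases. A *circuit* $C$ is a word of gates, and its semantics $[\![C]\!]$ is their product.

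### B. Local equations

**Definition 2.** For $k\ge3$, the theory $\mathsf L_k$ is the congruence generated by:

- (D) $gh=hg$ for gates with disjoint supports;
- (T$_k$) $C=C'$ whenever $[\![C]\!]=[\![C']\!]$ and both circuits are supported in one set of at most $k$ wires.

Circuits on $N$ modulo $\mathsf L_k$ form a group. This description agrees with the prop of [1], which is generated by $H$, CNot, $P(\varphi)=\mathrm{diag}(1,e^{i\varphi})$ and the phases $s(\varphi)=e^{i\varphi}$.

**Proposition 3.** Two circuits of that prop are equal modulo the true equations on at most $k$ qubits if and only if they are equal in $\mathsf L_k$ when read as words, with swaps counted as gates.

*Proof.* The prop laws follow from (D), the involutivity of the swap, and the equations that slide one generator through swaps. The latter have arity at most three.

Conversely, express each gate by a circuit on its own support [9], and route it to that support by swaps. Then (D) is a deformation, and (T$_k$) is a true equation on at most $k$ qubits, conjugated by a permutation of wires. ∎

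In particular, for qubits $\mathsf L_3$ is generated by the axioms of arity at most three of [1], or of [3].

**Definition 4.** The *local determinant* of a gate is $\Delta_k(A,u)=(\det u)^{d^{k-|A|}}$, the determinant it would have on $k$ wires. For a circuit, $\Delta_k$ is the product over its gates.

This is essentially the invariant of [3]. For qubits, $\Delta_3$ equals $1$ on $H$, CNot and the swap, $e^{4i\varphi}$ on $P(\varphi)$, and $e^{8i\varphi}$ on $s(\varphi)$.

**Proposition 5.** $\mathsf L_k$ preserves $[\![\cdot]\!]$ and $\Delta_k$. On $n\ge k$ wires, $\det[\![C]\!]=\Delta_k(C)^{d^{n-k}}$.

*Proof.* Adding an idle wire raises a determinant to the power $d$. This gives the formula, and shows that on at most $k$ wires $\Delta_k(C)$ depends only on $[\![C]\!]$. ∎

Let $S(N)$ be the group of circuits of special gates on $N$, modulo the instances of (D) and (T$_3$) between such circuits. Most of our work is to show that $S(N)\cong SU(N)$.

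### C. Controlled gates

For $u\in U(A)$, a wire $j\notin A$ and $a\in[d]$, let
$$\Lambda_j^au=|a\rangle\langle a|\otimes u+(I-|a\rangle\langle a|)\otimes I .$$
This matrix is special if $u$ is. For distinct wires $j,l\notin A$ we have the familiar identity
$$[\Lambda_j^au,\Lambda_l^{a'}v]=\Lambda_j^a\Lambda_l^{a'}[u,v].\tag{1}$$

**Lemma 6.** There is $b\ge2$, depending only on $d$, such that:

- (G1) for $|A|=3$, every element of $SU(A)$ is a product of at most $b$ special gates supported in $A$;
- (G2) every element of $SU(\{l,p\})$ is a product of at most $b$ conjugates of elements of $SU(\{l\})$;
- (G3) every element of $SU(\{l,p\})$ is a product of at most $b$ elements of $SU(\{l\})\cup\Lambda_l^0SU(\{p\})$.

Moreover, (G4) every element of $SU_M$ is a commutator.

*Proof.* Suppose that the Lie algebras of closed subgroups $K_1,\dots,K_r$ span that of a compact connected group. Then $K_1\cdots K_r$ is a neighbourhood of $I$, so a finite power of it is the whole group. It therefore suffices to span the Lie algebra by suitable conjugates.

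For (G2), the conjugates of $\mathfrak{su}(\{l\})$ span a nonzero ideal of a simple Lie algebra. By the same fact, the conjugates of $\mathfrak{su}(\{j,l\})$ under $SU(\{l,p\})$ span $\mathfrak{su}(\{j,l,p\})$, which gives (G1). For (G3), the conjugates of $|0\rangle\langle0|\otimes\mathfrak{su}_d$ under $SU(\{l\})$ span $\mathrm{Herm}_d\otimes\mathfrak{su}_d$, a complement of $\mathfrak{su}_d\otimes I$.

For (G4), diagonalise. A diagonal matrix of determinant one is the commutator of a diagonal matrix and a cyclic shift, and both can be rescaled to have determinant one. ∎

By (G1) and (T$_3$), each $u\in SU(A)$ with $|A|\le3$ names an element of $S(N)$, compatibly with products and with inclusions of the sets $A$. In particular, for $|A|\le 2$ we get a subgroup $\Lambda_j^a(A)=\{\Lambda_j^au:u\in SU(A)\}$ of $S(N)$. In the next two lemmas, $A$ and $B$ are sets of one or two wires that avoid $j$.

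**Lemma 7.** If $A\cap B=\emptyset$, then $\Lambda_j^a(A)$ and $\Lambda_j^{a'}(B)$ commute in $S(N)$ for all $a,a'$.

*Proof.* We use induction on $|A|+|B|$. Two singletons are covered by (T$_3$). Otherwise, say $B=\{l,p\}$. By (G2) and (T$_3$), $\Lambda_j^{a'}(B)$ is generated by the elements $v(\Lambda_j^{a'}u)v^{-1}$ with $v\in SU(B)$ and $u\in SU(\{l\})$. The group $\Lambda_j^a(A)$ commutes with $v$ by (D), and with $\Lambda_j^{a'}u$ by induction. ∎

**Lemma 8.** If $a\ne a'$, then $\Lambda_j^a(A)$ and $\Lambda_j^{a'}(B)$ commute in $S(N)$ for all $A,B$.

*Proof.* Lemma 7 and (T$_3$) leave only the case $A=\{l,p\}$, $B=\{l,q\}$ with $p\ne q$. Use the generators of (G3). By (T$_3$), $\Lambda_j^a(\{l\})$ commutes with $\Lambda_j^{a'}(B)$, and $\Lambda_j^{a'}(\{l\})$ commutes with $\Lambda_j^a(A)$. It remains to treat
$$x=\Lambda_j^a\Lambda_l^0u,\qquad y=\Lambda_j^{a'}\Lambda_l^0v,\qquad u\in SU(\{p\}),\ v\in SU(\{q\}).$$
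Write $u=[u_1,u_2]$. By (1) and (T$_3$), $x=[\Lambda_j^au_1,\Lambda_l^0u_2]$. Now $y$ lies in both $\Lambda_j^{a'}(\{l,q\})$ and $\Lambda_l^0(\{j,q\})$. Lemma 7, applied once with control $j$ and once with control $l$, shows that $y$ commutes with both entries of this commutator. ∎

### D. Properties of multi-controlled gates

Extend $\Lambda_j^a$, gate by gate, to special circuits $w$ that avoid $j$. Then
$$w=\prod_{a\in[d]}\Lambda_j^aw\quad\text{in }S(N).\tag{2}$$
For one gate this is (T$_3$), and the general case follows from Lemma 8. We must show that $\Lambda_j^aw$ depends only on the class of $w$. The key is the following lemma, proved in Appendix A.

**Lemma 9.** Let $r\ge3$ and $s\ge2$. A central extension of the abstract group $SU_{rs}$ that splits over $SU_r\otimes I_s$ splits.

**Proposition 10.** $\Lambda_j^a$ induces a homomorphism $S(N\setminus\{j\})\to S(N)$.

*Proof.* Lemma 7 shows that (D) is preserved. For an equation on at most two wires, the controlled equation is an instance of (T$_3$).

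Let $T$ be a set of three wires avoiding $j$. Let $E\le S(N)$ consist of the elements $\Lambda_j^aw$ with $w$ supported in $T$. The semantics gives a surjective homomorphism
$$\pi:E\to SU(T),\qquad \Lambda_j^aw\mapsto[\![w]\!].$$
If $[\![w]\!]=I$, then $w=1$ by (T$_3$). By (2), $\Lambda_j^aw$ is then the inverse of $\prod_{a'\ne a}\Lambda_j^{a'}w$, which commutes with $E$ by Lemma 8. Hence $\pi$ is a central extension.

For each pair $A\subset T$, the map $u\mapsto\Lambda_j^au$ splits $\pi$ over $SU(A)\cong SU_{d^2}\otimes I_d$. Lemma 9 gives a splitting $\sigma$ of $\pi$. Two splittings over $SU(A)$ differ by a homomorphism to an abelian group, so they coincide by (G4). Therefore $\Lambda_j^aw=\sigma([\![w]\!])$, and (T$_3$) is preserved. ∎

**Proposition 11.** For $j\ne l$, we have $\Lambda_j^a\Lambda_l^{a'}=\Lambda_l^{a'}\Lambda_j^a$ on $S(N\setminus\{j,l\})$.

*Proof.* We omit the superscripts. By (2) and Lemma 8, $w(\Lambda_jw')w^{-1}=\Lambda_j(ww'w^{-1})$ whenever $w,w'$ avoid $j$, and likewise for $l$. Write a special gate as $u=[u_1,u_2]$. Then
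$$[\Lambda_ju_1,\Lambda_lu_2]=\Lambda_j[u_1,\Lambda_lu_2]=\Lambda_j\Lambda_lu,$$
$$[\Lambda_ju_1,\Lambda_lu_2]=\Lambda_l[\Lambda_ju_1,u_2]=\Lambda_l\Lambda_ju.\qquad∎$$

An *$r$-cube* is a set $J\subseteq[d]^N$ obtained by fixing the values of all wires outside a set $T$ of $r$ *free* wires. For $r\le3$, identify $SU_J$ with $SU(T)$ and apply one control for each fixed wire. This defines a homomorphism
$$\gamma_J:SU_J\to S(N),\qquad [\![\gamma_J(u)]\!]=u .$$
By Proposition 11, the order of the controls does not matter.

**Proposition 12.**

- (P1) If $J\subseteq J'$, then $\gamma_{J'}$ restricts to $\gamma_J$.
- (P2) If $J\cap J'=\emptyset$, then the images of $\gamma_J$ and $\gamma_{J'}$ commute.
- (P3) A special gate $(T,u)$ equals $\prod_J\gamma_J(u)$, where $J$ ranges over the cubes with free wires $T$.

*Proof.* For (P1), apply first the controls that are free in $J'$, and use (T$_3$). For (P2), some wire is fixed to different values in $J$ and $J'$. Apply that control last, and use Lemma 8. For (P3), iterate (2). ∎

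## III. Completeness

### A. Two-level matrices

Let $M\ge3$ and $G_j=SU_{\{j,j+1\}}\le SU_M$. We consider words with letters in $G_1,\dots,G_{M-1}$, and two kinds of *moves*:

- exchange adjacent letters from $G_j$ and $G_l$, where $|j-l|\ge2$;
- replace at most three consecutive letters from $G_j\cup G_{j+1}$ by at most three such letters with the same product.

That these moves present $SU_M$ is a case of Borovoi's theorem [10]. It plays the role that linear optical circuits play in [1]. We include a proof in order to count the moves.

**Lemma 13.** Every element of $SU_M$ is a product of at most $M^2$ letters. A word of length $\ell$ with product $I$ reduces to the empty word in $O(M^2(\ell+M^2))$ moves.

*Proof.* Any unit vector has the form $g_1\cdots g_{M-1}e_M$ with $g_j\in G_j$: choose $g_{M-1}$ to produce its last coordinate, then $g_{M-2}$, and so on. Hence $SU_M=G_1\cdots G_{M-1}SU_{M-1}$. This gives the first claim, and also $SU_3=G_1G_2G_1$.

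For the second claim, keep the word in the form $w\,(g_1\cdots g_{M-1})\,w'$, where $w'$ has no letter from $G_{M-1}$. Initially every $g_j$ is $I$ and $w'$ is empty. Let $g\in G_j$ be the last letter of $w$. If $j=1$, merge it with $g_1$. Otherwise, move it past $g_1\cdots g_{j-2}$, rewrite
$$g\,g_{j-1}g_j=g'_{j-1}g'_j\,h\qquad\text{with }h\in G_{j-1},$$
and move $h$ into $w'$. Each letter of $w$ costs $O(M)$ moves.

When $w$ is empty, all letters other than $g_{M-1}$ fix $e_M$. Since the product is $I$, so does $g_{M-1}$. Hence $g_{M-1}=I$, and we delete it. At most $\ell+M$ letters remain, all in $SU_{M-1}$, and we repeat. ∎

### B. Decoding

Order $[d]^N$ along the reflected Gray code. Wire $1$ takes the values $0,\dots,d-1$ in turn, and for each value the other wires follow their own Gray code, alternately forwards and backwards.

An *edge* $e$ is a pair of strings that differ on exactly one wire. It lies in a unique 1-cube, from which $\gamma_e:SU_e\to S(N)$ is obtained by restriction. Consecutive strings of the Gray code form *path edges*. The *signed transposition* on an edge is $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$.

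**Lemma 14.** Every $\gamma_e(u)$ is a product of $O(d^n)$ elements $\gamma_f(v)$ with $f$ a path edge. This follows from $O(d^n)$ relations of bounded length, each inside a 2-cube.

*Proof.* Let $e$ vary on wire $t$, and fix the wires before $t$ as in $e$. Write $(a,y)$ for the string with value $a$ on $t$ and values $y$ after $t$. For $a<d-1$, put $f_y=\{(a,y),(a+1,y)\}$. One of the edges $f_y$ is a path edge.

If $y,y'$ are consecutive in the Gray code of the later wires, then $\{(a,y),(a,y')\}$ and $\{(a+1,y),(a+1,y')\}$ are path edges. They lie in a 2-cube with $f_y$ and $f_{y'}$, and the product of their signed transpositions conjugates $SU_{f_y}$ onto $SU_{f_{y'}}$. Iterating, we reach every $f_y$. An edge between non-consecutive values of $t$ is conjugate to such an edge by at most $d$ signed transpositions on such edges, all in its 1-cube. ∎

### C. Quantum circuit completeness

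**Theorem 15.** For $n\ge3$, the semantics $S(N)\to SU(N)$ is an isomorphism.

*Proof.* Take $M=d^n$, and decode a letter of $G_j$ by $\gamma_e$, where $e$ is the $j$-th path edge. The 1-cubes of two edges are either disjoint or contained in a 2-cube. By (P1) and (P2), decoding therefore respects both kinds of moves.

For each 1-cube or 2-cube $J$, Lemma 13 writes any element of $SU_J$ as a bounded product of elements supported on edges of $J$. By (P3), (P1) and Lemma 14, every element of $S(N)$ is thus the decoding of a word. If its semantics is $I$, Lemma 13 shows that it equals $1$. Surjectivity also follows from Lemma 13. ∎

**Theorem 16 (Local completeness).** Let $n\ge k\ge3$. For circuits $C,C'$ on $n$ wires,
$$\mathsf L_k\vdash C=C'\iff[\![C]\!]=[\![C']\!]\ \text{ and }\ \Delta_k(C)=\Delta_k(C').$$
The classes with semantics $I$ form a central subgroup, which $\Delta_k$ maps isomorphically onto the group of $d^{n-k}$-th roots of unity.

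*Proof.* One direction is Proposition 5. For the other we may assume that $C'$ is empty. Write each gate of $C$ as a phase times a special gate, and collect the phases. This gives $C=\lambda C_0$, with $C_0$ special and $\lambda^{d^k}=\Delta_k(C)=1$.

Thus $\lambda I\in SU(A)$ for any set $A$ of $k$ wires. By Theorem 15 and (T$_k$), we can replace $\lambda$ by a special circuit on $A$. The result is special and has semantics $I$, so it equals $1$ by Theorem 15.

Hence $\Delta_k$ is injective on the classes with semantics $I$. It is invariant under conjugation, so these classes are central. Its values on them are $d^{n-k}$-th roots of unity by Proposition 5. All such roots occur: take $\lambda C_0$ with $\lambda^{d^n}=1$ and $C_0$ special with $[\![C_0]\!]=\lambda^{-1}I$. ∎

Call $\Delta_3(C)/\Delta_3(C')$ the *defect* of a true equation $C=C'$. Every complete theory proves the equations of $\mathsf L_3$, so the next statement characterises them all.

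**Corollary 17.** Let $\mathcal E$ be a set of true equations, applicable on any wires. Then $\mathsf L_3+\mathcal E$ is complete on $n\ge3$ wires if and only if the defects of its equations of arity at most $n$ generate the $d^{n-3}$-th roots of unity.

In particular, for each $n\ge4$ let $C_n$ be any $n$-wire circuit whose semantics has order $d$ and determinant $e^{2\pi i/d}$. Then $\mathsf L_3$ together with the equations $C_n^d=1$ is complete.

*Proof.* Imposing $\mathcal E$ divides the central subgroup of Theorem 16 by the subgroup generated by the defects. By Proposition 5, $\Delta_3(C_n)=e^{2\pi i(1+dt)/d^{n-2}}$ for some integer $t$. Its $d$-th power has order $d^{n-3}$. ∎

One may take any circuit that multiplies a single basis vector by $e^{2\pi i/d}$. For qubits, any implementation of the $n$-qubit Toffoli gate also works.

**Corollary 18.** Let $d=2$ and $R_Z(\theta)=\mathrm{diag}(e^{-i\theta/2},e^{i\theta/2})$.

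(a) In the prop generated by $H$, CNot and the $R_Z(\theta)$, the true equations on at most three qubits are complete. On $n\ge3$ qubits this prop represents exactly $SU_{2^n}$.

(b) Equivalent Clifford+$T$ circuits are always equal in $\mathsf L_4$. They are equal in $\mathsf L_3$ if and only if their $T$-counts have the same parity.

*Proof.* (a) The generators give $Z$-, $X$- and $Z\otimes Z$-rotations, hence every special gate on its own support. As in Proposition 3, $S(N)$ maps to the circuits of this prop modulo three-qubit equations. The map is onto for $n\ge3$, because the generators and the swap have determinant one on three qubits. Apply Theorem 15.

(b) $\Delta_3$ is $-1$ on $T$ and $1$ on the Clifford generators, and $\Delta_4=\Delta_3^2$. ∎

In (b), the intermediate circuits may contain arbitrary angles. In (a), the arity cannot be lowered.

**Proposition 19.** In the prop of [1], and in that of Corollary 18(a), the true two-qubit equations do not prove that $CZ_{12}$ commutes with $CZ_{23}$.

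*Proof.* Let $P\le U_8$ be generated by the one-qubit gates and the permutations of wires. Let $Q=U_4\otimes U_2$, and let $\rho\in P$ be the cyclic shift that takes wires $1,2$ to $2,3$. Interpret three-qubit circuits in the amalgamated product $P*_{P\cap Q}Q$. Phases, one-qubit gates and swaps go to $P$, $\mathrm{CNot}_{12}$ goes to $Q$, and $\mathrm{CNot}_{23}$ goes to $\rho\,\mathrm{CNot}_{12}\rho^{-1}$.

Sliding a CNot through swaps is valid by definition. The other prop laws and the two-qubit equations hold within $P$, $Q$ or $\rho Q\rho^{-1}$. With $z=CZ_{12}\in Q\setminus P$, the commutator is $z\rho z\rho^{-1}z^{-1}\rho z^{-1}\rho^{-1}$. Since $\rho\notin Q$, this word is reduced, hence nontrivial. ∎

### D. Length of derivations

A *step* is an application of (D), or of an instance of (T$_3$) with at most $2b$ gates on each side. By (G1), every instance of (T$_3$) is a sequence of steps: absorb the gates one at a time into a word of bounded length.

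**Theorem 20.** There is a constant $c$, depending only on $d$, with the following property. If $\mathsf L_3\vdash C=C'$ on $n\ge3$ wires, with $m$ gates in total, then there is a derivation of at most $m\,c^n$ steps in which no circuit has more than $m+c^n$ gates.

*Proof.* We first show that, for fixed $n$ and $m$, true equations between special circuits have special derivations of bounded length.

For fixed $b$ and fixed dimensions, (G1)–(G4) are first-order statements about the reals. By Tarski's theorem they hold over every real closed field $F$, with $F(i)$ in place of $\mathbb C$. Beyond these, the proof of Theorem 15, including Appendix A, uses only group theory, linear algebra and extraction of roots. So Theorem 15 holds over every such $F$.

Fix the supports of the gates. Both "the equation is true" and "it has a special derivation of at most $L$ steps" are first-order conditions on the matrix entries. In every real closed field, the former implies the latter for some $L$. By the compactness theorem of first-order logic, one $L$ serves for all entries.

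Now let $n$ vary. Represent each $\Lambda_j^ag$ by a word of at most $b$ special gates. The image of a step under $\Lambda_j^a$ is a true equation of bounded size on at most five wires. So are the single-gate cases of Lemma 8, of (2) and of Proposition 11. Each therefore takes at most $c_0$ steps on its own wires, for a constant $c_0$.

Applying $r$ controls thus multiplies sizes by at most $b^r$ and lengths of derivations by at most $c_0^r$. Reordering the controls takes at most $n^2$ exchanges, each done gate by gate under the outer controls. Hence $\gamma_J(u)$ has size $2^{O(n)}$, and each instance of $\gamma_J(u)\gamma_J(v)=\gamma_J(uv)$ or of (P1)–(P3) takes $2^{O(n)}$ steps.

By the counts in Lemmas 13 and 14, a special circuit of size $2^{O(n)}$ with semantics $I$ reduces to $1$ in $2^{O(n)}$ steps. The proof of Theorem 16 extends this bound to all equations of size $2^{O(n)}$ that hold in $\mathsf L_3$.

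Finally, by Lemma 13 every class has a representative of size $2^{O(n)}$. Fix one for each class, choosing the empty circuit for $1$. Rewrite $C$ and $C'$ to their common representative by absorbing one gate at a time. Each absorption takes $2^{O(n)}$ steps, and a step changes the size by at most $2b$. ∎

The bounds extend to all equivalent circuits in the complete theory of Corollary 17, provided each $C_r$ has size $2^{O(r)}$. Indeed, inserting $C_r^d$ at most $d-1$ times for each $r=n,\dots,4$ cancels any defect.

## IV. A Finite Theory for Clifford+CS

In this section $d=2$, and all matrix groups are over the ring $R=\mathbb Z[i,\frac12]$. As in [7], the Clifford+CS prop is generated by the phase $i$ and the gates
$$K=\tfrac1{1+i}\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad S=\mathrm{diag}(1,i),\qquad CS=\mathrm{diag}(1,1,1,i).$$

Call an interval of at most four indices a *window*. The next two lemmas replace Lemmas 13 and 9. Appendix B derives them from Bian and Selinger's presentation of $U_M$ [11].

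**Lemma 21.**

(a) $U_2$ is generated by $S$ and $KSK^{-1}$, and $SU_2=[U_2,U_2]$. The group $SU_M$ is generated by the $SU_{\{j,j+1\}}$, and is perfect for $M\ge3$.

(b) For $M\ge4$, $SU_M$ is presented by the groups $SU_I$ of the windows $I$, identified along inclusions, with the groups of disjoint windows commuting.

**Lemma 22.** For $M\ge8$, every central extension of $SU_M$ splits.

**Theorem 23.** Clifford+CS circuits on any number of qubits have a finite complete equational theory, of arity at most seven.

*Proof.* Here a special gate means an element of $SU(A)$ with $|A|=3$.

*Generation.* Conjugating $CS$ by one-qubit gates and multiplying gives every $\Lambda_j^au$ with $u\in U_2$. By (1) and Lemma 21(a), on three qubits we obtain $SU_e$ for every edge $e$, hence every special gate. Next apply (1) to the perfect group $SU_4$. By induction on the number of controls, every multi-controlled element of $SU_4$ is a product of special gates. These elements include every $SU_e$, so special gates generate $SU(A)$ whenever $|A|\ge3$.

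*Control.* Let $n\geq 7$, and let $S(N)$ now be the group of words in special gates modulo the true equations on at most seven wires. A controlled special gate lies on four wires and names an element of $S(N)$. The single-gate cases of Lemma 8, of (2) and of Proposition 11 involve at most seven wires, so they are axioms.

The controlled version of an equation on at most six wires is also an axiom. For $|T|=7$, the proof of Proposition 10 gives a central extension of $SU(T)=SU_{128}$. It splits by Lemma 22, and the splitting agrees with $\Lambda_j^a$ on the perfect groups $SU(A)$ with $|A|=3$. So control is again a homomorphism, and (P1)–(P3) hold for cubes of dimensions three to seven.

*Decoding.* Two 3-cubes are disjoint or lie in a 6-cube. Hence $\gamma_I$ is well defined, by restriction, for every subset $I$ of a 3-cube, and disjoint subsets have commuting images. Every window of the Gray code lies in a 3-cube. Lemma 21(b) therefore gives a homomorphism $SU(N)\to S(N)$ that is a section of the semantics. It is onto by (P3), Lemma 21(a) and Lemma 14. Thus $S(N)\cong SU(N)$.

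*Circuits.* The generators of the prop and the swap have determinant one on four qubits. So $S(N)$ maps onto the Clifford+CS circuits modulo the true equations of arity at most seven, and these equations are complete.

*Finiteness.* For each $n\le7$, the $n$-qubit circuits represent a subgroup of $U_{2^n}$ that contains $SU_{2^n}$, and so has finite index. The group $U_{2^n}$ is finitely presented [11], hence so is this subgroup. Finitely many true $n$-qubit equations therefore imply all the others. ∎

Adjoining the phase $\omega=e^{i\pi/4}$, and with it $H=\omega K$, requires only the further equation $\omega^2=i$.

## V. Discussions

Beyond three wires, the unbounded rules of [1] and [3] serve only to kill a central cyclic group, of order $2^{n-3}$ on $n$ qubits. They are unnecessary whenever the two circuits have the same local determinant, which can be read off gate by gate.

Several questions remain. We have not computed the constant of Theorem 20, and we prove no lower bound. The question of Aaronson recalled in [1], whether polynomial-size circuits can require exponentially many rewrites, stays open. Theorem 23 establishes that a finite theory exists, but we do not list its rules, and we do not claim that seven is the least arity.

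Finally, one would like a finite theory for Clifford+$T$ whose derivations stay within that gate set. Our method calls for analogues of Lemmas 21 and 22 over $\mathbb Z[i,1/\sqrt2]$, where an explicit presentation like that of [11] is available only up to dimension four [8].

## References

[1] A. Clément, N. Heurtel, S. Mansfield, S. Perdrix, B. Valiron, "A complete equational theory for quantum circuits," LICS 2023.

[2] A. Clément, N. Delorme, S. Perdrix, R. Vilmart, "Quantum circuit completeness: extensions and simplifications," CSL 2024.

[3] A. Clément, N. Delorme, S. Perdrix, "Minimal equational theories for quantum circuits," LICS 2024, arXiv:2311.07476.

[4] N. Delorme, S. Perdrix, "Diagrammatic reasoning with control as a constructor, applications to quantum circuits," arXiv:2508.21756.

[5] C. Blake, "A complete equational presentation of qudit circuits via polycontrolled PROPs," arXiv:2602.09873.

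[6] A. Clément, "A complete equational theory for real-Clifford+CH quantum circuits," arXiv:2602.06644.

[7] X. Bian, P. Selinger, "Generators and relations for 3-qubit Clifford+CS operators," QPL 2023.

[8] X. Bian, S. M. Li, J. van de Wetering, Y. Feng, "EquaCert: verifying completeness results for quantum circuits in Agda," arXiv:2612.27300.

[9] A. Barenco et al., "Elementary gates for quantum computation," Phys. Rev. A 52, 1995.

[10] M. Borovoi, "Generators and relations in compact Lie groups," Funct. Anal. Appl. 18, 1984.

[11] X. Bian, P. Selinger, "Generators and relations for $U_n(\mathbb Z[\frac12,i])$," QPL 2021, arXiv:2105.14047.

[12] R. C. Alperin, R. K. Dennis, "$K_2$ of quaternion algebras," J. Algebra 56, 1979.

[13] C.-H. Sah, "Homology of classical Lie groups made discrete, I," Comment. Math. Helv. 61, 1986.

[14] H. S. M. Coxeter, "Factor groups of the braid group," Proc. Fourth Canadian Math. Congress, 1957.

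## Appendix A. Proof of Lemma 9

The lemma reflects the known structure of the Schur multiplier of $SU_M$, and Step 2 is in the spirit of Mather's argument for quaternions [12], [13]. We give a direct algebraic proof because Theorem 20 needs it over real closed fields.

Let $\pi:E\to G$ be a central extension, and write $\tilde x$ for a preimage of $x$. A *lift* of a subgroup is a homomorphic section over it. We use two standard facts.

- (C1) A perfect subgroup has at most one lift.
- (C2) For commuting $x,y$, the element $\langle x,y\rangle=[\tilde x,\tilde y]$ of $\ker\pi$ does not depend on the preimages. It is multiplicative in each argument and invariant under simultaneous conjugation. In particular, it is trivial if $y$ lies in a perfect subgroup that commutes with $x$.

Take $G=SU_M$ with $M=rs$. Let $t_{jl}(z)$ be the diagonal matrix with $z$ at position $j$, $z^{-1}$ at position $l$, and $1$ elsewhere.

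**Step 1: preimages of diagonal matrices commute.** By (C2), $\langle t_{jl}(z),t_{pq}(z')\rangle=1$ for four distinct indices. For three distinct indices, $\kappa(z,z')=\langle t_{jl}(z),t_{jp}(z')\rangle$ does not depend on the indices.

The matrices $t_{12}(z)\otimes I_s$ and $t_{13}(z')\otimes I_s$ lie in a subgroup that lifts. Expanding their bracket gives
$$1=\kappa(z,z')^s=\kappa(z^s,z').$$
Every unit complex number is an $s$-th power, so $\kappa=1$. Writing $t_{jl}=t_{jp}t_{pl}$ then gives $\langle t_{jl}(z),t_{jl}(z')\rangle=1$. The matrices $t_{1l}(z)$ generate the diagonal group, which proves the claim.

**Step 2: $SU_2$ lifts.** Let $w$ be the signed transposition on $\{1,2\}$, and put
$$\tau(z)=[\tilde t_{13}(z),\tilde w].\tag{3}$$
This is a preimage of $t_{12}(z)$. By Step 1, $\tau$ is a homomorphism. Since $w^2$ is diagonal, we also have $\tilde w\tau(z)\tilde w^{-1}=\tau(z)^{-1}$.

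For $x\in SU_2$, define $\sigma(x\,t_{12}(z)x^{-1})=\tilde x\,\tau(z)\tilde x^{-1}$. This is well defined. If $z\ne\pm1$, two choices of $x$ differ by a diagonal matrix, or by $w$ times a diagonal matrix with $z$ inverted. If $z=\pm1$, use (C2). The section $\sigma$ commutes with conjugation and is a homomorphism on each conjugate of the diagonal circle.

View $SU_2$ as the unit quaternions, and let $p,q$ be pure unit quaternions. Choose a pure unit quaternion $v$ orthogonal to both. Then $pq^{-1}$ lies on the circle through $1$ and $v$, so it equals $y^2$ for some $y$ on that circle. We have $qy^{-1}q^{-1}=y$ and $yqy^{-1}=p$. Hence
$$\sigma(p)=\sigma(y)\sigma(q)\sigma(y)^{-1}=\sigma(y)^2\sigma(q)=\sigma(pq^{-1})\sigma(q).$$

Given $g,h\in SU_2$, choose a pure unit $q$ orthogonal to their imaginary parts. Then $p=gq$ and $p'=h^{-1}q$ are pure, and
$$\sigma(g)\sigma(h)=\sigma(p)\sigma(q)^{-1}\sigma(q)\sigma(p')^{-1}=\sigma(pp'^{-1})=\sigma(gh).$$

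So $\sigma$ is a lift. By conjugation, the special unitary group $SU_P$ of every plane $P\subseteq\mathbb C^M$ has a lift $\sigma_P$. By (C1), conjugation permutes these lifts.

**Step 3: $U_3$ lifts.** Embed $U_3$ by $g\mapsto g\oplus(\det g)^{-1}\oplus I$. For a unit vector $v\in\mathbb C^3$, the *reflection* $r_v(z)$ multiplies $v$ by $z$ and fixes $v^\perp$. Its image lies in the special unitary group of $\mathrm{span}(v,e_4)$. Step 2 thus gives a preimage $\tilde r_v(z)$, multiplicative in $z$. Let $\mathcal R$ be the set of all these preimages.

For a plane $P\subseteq\mathbb C^3$ and a unit vector $v\in P$, we have $U_P=SU_P\rtimes\{r_v(z)\}$. So $\sigma_P$ and $\tilde r_v$ combine into a lift of $U_P$. Conjugating by $SU_P$ shows that it sends every reflection of $P$ to its preimage in $\mathcal R$. Let $L$ be its image for $P=e_3^\perp$.

A product of two elements of $\mathcal R$ is the lift of some $g\in U_P$, for some plane $P$. Choose an orthonormal basis $v,v'$ of $P$ with $v\perp e_3$. Some reflection $r$ of $P$ maps $v'$ to $gv'$: take $r=I$ if these vectors are equal, and the axis $v'-gv'$ otherwise. Then $g=r\,r_v(z)$ for some $z$. Hence $\mathcal R\mathcal R\subseteq\mathcal RL$, and the group generated by $\mathcal R$ is $\mathcal RL$.

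If an element $\tilde r\,l$ of this group projects to $I$, then $r$ fixes $e_3$. So $\tilde r\in L$, and the element is $1$. Since reflections generate $U_3$, the group $\mathcal RL$ projects isomorphically onto $U_3$.

**Step 4: conclusion.** By conjugation, every $SU_{\{j,j+1,j+2\}}$ lifts. By (C1), its lift extends those of $G_j$ and $G_{j+1}$. By (C2), the lifts of $G_j$ and $G_l$ commute when $|j-l|\ge2$. By Lemma 13, these lifts extend to $SU_M$. ∎

## Appendix B. Proofs of Section IV

All groups are over $R=\mathbb Z[i,\frac12]$. The main theorem of [11] presents $U_M$ by the one-level matrices $i_{[j]}$ and the two-level matrices $X_{[j,l]}$ and $K_{[j,l]}$, where $X$ is the transposition. Its finitely many relations are of four kinds:

- (R1) relations within a single group $U_{\{j,l\}}$;
- (R2) generators with disjoint indices commute;
- (R3) conjugation by a transposition renames the indices of a generator;
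- (R4) $K\otimes I_2$ and $I_2\otimes K$, placed on four coordinates, commute.

### Proof of Lemma 21

(a) Let $s=i_{[1]}$ and $t=KsK^{-1}$. Direct calculation gives $s^4=I$, $sts=tst$ and $(st)^3=iI$.

If a sum of four squares is divisible by $8$, all four are even. It follows that $R^2$ has $24$ unit vectors, lying on six lines, and that $|U_2|=96$. The matrices $s,t$ permute these lines transitively. So the group they generate contains $S$ and all $16$ diagonal matrices, and has order $96$. The same argument applies to $S$ and $KSK^{-1}$.

The group with relations $s^4=1$ and $sts=tst$ also has order $96$ [14]. Hence
$$U_2=\langle s,t\mid s^4=1,\ sts=tst\rangle.\tag{4}$$
Its abelianisation is cyclic of order four, so $SU_2=[U_2,U_2]$.

The subgroup $G$ generated by the $SU_{\{j,j+1\}}$ contains every $SU_{\{j,l\}}$ and every diagonal matrix of determinant one. It is normalised by the diagonal group $D$ of $U_M$, and $GD$ contains the generators of $U_M$. Thus $G=SU_M$.

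For $M\ge3$, the embedding $g\mapsto g\oplus(\det g)^{-1}$ of $U_2$ shows that each $SU_{\{j,j+1\}}$ lies in $[SU_M,SU_M]$. So $SU_M$ is perfect.

(b) Let $W$ be the group so presented. The group $D$ acts on $W$ by conjugation within each window. Its subgroup $D_0=D\cap SU_M\cong(\mathbb Z/4)^{M-1}$ has the basis $t_{j,j+1}(i)$, and each basis element names an element of $W$.

Two windows of length two are disjoint or lie in a common window, and their groups generate $W$ by (a). So conjugation by the element named $t_{j,j+1}(i)$ is the action of that matrix. We obtain a homomorphism $\theta:D_0\to W$ such that $\{\theta(x)x^{-1}:x\in D_0\}$ is a central subgroup of $W\rtimes D$, meeting $W$ trivially.

The quotient $\widehat W$ contains $W$ and projects onto $U_M$. It is generated by compatible copies of the groups $U_I$ of the windows, and the copies for disjoint windows commute. It suffices to show that $\widehat W\to U_M$ is injective.

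The adjacent transpositions satisfy the Coxeter relations in $\widehat W$, so the permutation group lifts. For $g\in U_p$ with $p\le2$, and distinct indices $\mathbf j=(j_1,\dots,j_p)$, put $g_{\mathbf j}=\rho g\rho^{-1}$. Here $g$ is placed on $\{1,\dots,p\}$, and $\rho$ is any permutation with $\rho(l)=j_l$ for $l\le p$. The choice of $\rho$ does not matter, since the permutations fixing $1,\dots,p$ are generated by adjacent transpositions outside that window.

A relation of [11] involves at most four indices. Conjugating by a permutation turns it into a true relation in $U_{\{1,2,3,4\}}$, so the elements $g_{\mathbf j}$ satisfy it. They therefore define a homomorphic section $U_M\to\widehat W$.

Finally, conjugation by a 3-cycle in the window $\{j,j+1,j+2\}$ shifts the copy of $U_{\{j,j+1\}}$ by one position. By induction on $j$, the image of the section contains all these copies, which generate $\widehat W$. So the section is onto, and the projection is injective. ∎

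### Proof of Lemma 22

Let $E\to SU_M$ be a central extension. Embed $U_{M-1}$ by $g\mapsto g\oplus(\det g)^{-1}$. Its image contains all diagonal matrices of $SU_M$. We first show that it lifts.

**Diagonal matrices.** Choose preimages of $s$ and $t$. They satisfy $\tilde s\tilde t\tilde s=z\,\tilde t\tilde s\tilde t$ for some central $z$. After replacing $\tilde t$ by $z\tilde t$, the braid relation holds, so $(\tilde s\tilde t)^3$ commutes with $\tilde s$. Since $(st)^3=i_{[1]}i_{[2]}$, we get $\langle i_{[1]},i_{[2]}\rangle=1$. By (C2), preimages of diagonal matrices commute. Formula (3), followed by a conjugation, now gives a preimage of $s$ of order four. From here on $\tilde s$ denotes this preimage.

**Canonical preimages.** The centraliser of $s$ in $U_{M-1}$ is $U_1\times U_{M-2}$. By (4), this group is generated by its conjugates of diagonal matrices, so $\langle s,\cdot\rangle$ is trivial on it. Each conjugate $xsx^{-1}$ therefore has a well-defined *canonical* preimage $\tilde x\tilde s\tilde x^{-1}$, and conjugation permutes the canonical preimages.

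**The relations.** Since $t=(st)s(st)^{-1}$, the canonical preimages of $s$ and $t$ satisfy the braid relation. By (4), every $U_{\{j,l\}}$ has a lift that sends each conjugate of $i_{[j]}$ in that group to its canonical preimage. These lifts agree on the one-level generators and satisfy (R1). They are determined by the canonical preimages, so they also satisfy (R2) and (R3).

For (R4), the bracket $\langle g\otimes I_2,I_2\otimes h\rangle$ is multiplicative in $g,h\in U_2$. It is trivial for $g=h=s$, as both matrices are then diagonal. Conjugates of $s$ generate $U_2$, so it is always trivial. Hence $U_{M-1}$ lifts.

**Conclusion.** In particular $SU_{\{1,\dots,M-1\}}$ lifts, and by conjugation so does $SU_{\{2,\dots,M\}}$. By (C1), the two lifts agree on the perfect group $SU_{\{2,\dots,M-1\}}$. This gives compatible lifts for all windows.

Two disjoint windows either lie together in one of these two sets, or lie in $\{1,\dots,4\}$ and $\{M-3,\dots,M\}$ respectively. Their lifts commute in the first case directly, and in the second by (C2). By Lemma 21(b), the extension splits. ∎
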